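\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathbb E}
\newcommand{\ud}{\,\mathrm d}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{Observability by noise: Dirichlet processes, stochastic PDEs\\
and optimal control with finitely many sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic programming for a stochastic PDE produces feedbacks that depend on the
whole state, while only finitely many quantities can be measured. We show that
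state-dependent noise removes this obstruction. For the heat equation with
space-time white noise and an analytic, Lipschitz, non-affine diffusion
coefficient, \emph{one} weighted spatial average, observed on an arbitrarily short
interval ending at time $t$, determines the whole profile at time $t$. Neither the
drift nor the initial condition has to be known. For coloured noise, a fixed finite
set of linear sensors does the same in every space dimension. For additive noise of
infinite rank no finite set does.

As an application, sampled output feedbacks reach the full-information value of the
optimal control problem, and the partially observed value converges to it when the
observation noise vanishes.
\end{abstract}

\noindent{\bf 2020 AMS classification:} 60H15, 60H05, 93B07, 93E11, 93E20.

\section{Introduction}

Consider on $\D=[0,1]^d$, with Neumann boundary conditions, the equation
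\begin{equation}\label{spde}
\ud u_t=\big(\tfrac12\Delta u_t+b_t\big)\ud t+\sigma(u_t)\ud W_t ,
\end{equation}
where $b$ contains the reaction term and the control. A verification theorem
expresses the optimal control at time $t$ as a function of the profile $u_t$. A
controller, however, sees only an output $Y_t=(L_1u_t,\dots,L_mu_t)$, where the
$L_i$ are linear functionals. The noise has infinitely many independent components
and the output has $m$, so one expects most of the state to remain hidden. This
paper shows that the expectation is correct for additive noise, and false for a
large class of equations with multiplicative noise.

\subsection*{State of the art}

\paragraph*{Stochastic calculus.}
A Dirichlet process \cite{Fo} is a local martingale plus a process of zero quadratic
variation. Fabbri and Russo \cite{FR} extended Dirichlet and weak Dirichlet processes
to Hilbert spaces. For a mild solution $X$ they computed the covariation of $F(X)$
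with martingales, assuming Hilbert--Schmidt noise and a gradient of $F$ with values
in the domain of the adjoint generator. Other It\^o formulas are the mild formula of
\cite{DJR} and, for additive white noise, the renormalized formulas of \cite{Za,Be}.

\paragraph*{Observation of stochastic systems.}
For linear systems with additive noise, perfect estimation in the limit of small
observation noise requires at least as many outputs as noises \cite{KS}. In finite
dimensional filtering it is known that the quadratic variation of an observation is
itself a noiseless observation; see Takeuchi and Akashi \cite{TA}, Joannides and
LeGland \cite{JL}, and Crisan, Kouritzin and Xiong \cite{CKX}. These are the closest
predecessors of our work, and we start from their observation. Its iteration is a
stochastic counterpart of the observation space of \cite{HK}. Recovering a profile
from averaged outputs is also the subject of deterministic ensemble observability,
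where moments and tomography are the main tools \cite{Ch,ZWEA}; we use both. Observers and data
assimilation schemes for parabolic equations, as in \cite{WKF,BDHPZ}, use the model
dynamics and act asymptotically in time. We know of no earlier exact reconstruction
of a field driven by unobserved infinite dimensional noise from finitely many linear
outputs.

\paragraph*{Optimal control.}
The verification theorems of \cite{FR,FG} and the theory in \cite{FGS}, as well as
recent work such as \cite{BdF,TZ}, concern full information. Under partial
observation the usual approach takes the conditional law as a new state \cite{Ben}.
For \eqref{spde} this is a measure on a function space. See \cite{BCQ} for a maximum
principle and particle approximations with finite dimensional observations.

\subsection*{The contributions of the work}

Call the sensors $L_1,\dots,L_m$ \emph{complete} if $u_t$ is a fixed Borel function
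of the germ of $Y$ to the left of $t$, the same function for all drifts and all
initial conditions.

\begin{enumerate}
\item \emph{Space-time white noise} (Theorem \ref{th:white}). Let $\sigma^2$ be
analytic with polynomial growth and not of the form $c_0(z-z_0)^n$. Then the single
sensor $\int\varphi u\ud x$ is complete for every positive, strictly monotone $C^1$
weight $\varphi$, and for a dense set of positive weights. This covers
$\sigma(z)=\sqrt{1+z^2}$, $\sigma(z)=2+\sin z$ and the Wright--Fisher equation.
Among the excluded cases, one sensor still suffices for super-Brownian motion
($n=1$), and two suffice for $n\ge2$, which includes the parabolic Anderson model.

\item \emph{Coloured noise in any dimension} (Theorem \ref{th:col}). Let $\sigma$ be
analytic, Lipschitz, bounded, positive and non-constant. If the covariance is a
positive, strictly decreasing H\"older function of the distance, the values at the
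corners of $\D$ and the spatial mean are complete.

\item \emph{Additive noise} (Theorem \ref{th:add}). If $\sigma$ is a non-zero
constant and the noise has infinite rank, no finite set of sensors is complete.

\item \emph{Control} (Theorem \ref{th:control}). With complete sensors every state
feedback is an output feedback. The full-information value is approached by policies
that use finitely many inexact samples of $Y$. It is also the limit of the partially
observed values as the observation noise vanishes.
\end{enumerate}

The method is to iterate the covariation. The quadratic variation of
$\int\varphi u\ud x$ reveals a nonlinear functional of $u$, whose covariations reveal
further ones. These functionals are outside the scope of \cite{FR}, and we prove
that they are Dirichlet processes. For white noise we then compute their linear span
exactly. It consists of the moments of one measure, from which $u$ can be recovered.

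Section \ref{s:prel} fixes the setting and Section \ref{s:calc} develops the
calculus. Sections \ref{s:white} and \ref{s:col} contain the reconstruction theorems.
Section \ref{s:control} treats the control problem.

\section{Preliminaries and notations}\label{s:prel}

\subsection{The equation}

Fix $T>0$ and an interval $I\subset\R$. Let $E=C(\D)$ and let $E_I$ be the Borel set
of $I$-valued elements of $E$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.
The Neumann semigroup $P_r$ of $\frac12\Delta$ has a kernel $G_r$ of unit mass, and
for $r$ in bounded intervals
\begin{equation}\label{kernel}
G_r(x,y)+r^{1/2}|\nabla_xG_r(x,y)|+r|\partial_rG_r(x,y)|
\le Cr^{-d/2}e^{-|x-y|^2/(Cr)} .
\end{equation}

\begin{Hypothesis}\label{hyp}
Throughout, $\sigma:I\to\R$ satisfies
$|\sigma(z)-\sigma(z')|\le C(1+|z|+|z'|)^C|z-z'|^{1/2}$, and the noise is of one of
the following two types.
\begin{itemize}
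\item[(W)] $d=1$ and $W$ is a space-time white noise.
\item[(C)] $W(t,x)=\langle\mathbf k(x),\mathbb W_t\rangle$, where $\mathbb W$ is a
cylindrical Wiener process on a separable Hilbert space $U$, and $\mathbf k:\D\to U$
is H\"older of some order $\gamma\in(0,\frac14]$. We put
$c(x,y)=\langle\mathbf k(x),\mathbf k(y)\rangle$.
\end{itemize}
\end{Hypothesis}

Every H\"older continuous covariance $c$ is of type (C): take $\mathbf k(x)=c(x,\cdot)$
in the reproducing kernel space. The \emph{rank} of the noise is the dimension of the
span of the functions $c(x,\cdot)$. White noise has infinite rank.

\begin{Definition}\label{def:sol}
A \emph{solution} is a continuous adapted $E_I$-valued process $u$, on any filtered
space carrying $W$, such that
\[
u(t,x)=P_tu_0(x)+\int_0^tP_{t-r}b_r(x)\ud r
+\int_0^t\!\!\int_\D G_{t-r}(x,y)\,\sigma(u(r,y))\,W(\mathrm dr,\mathrm dy)
\]
for some progressively measurable field $b$, and
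$\sup_{t,x}(\|u(t,x)\|_p+\|b(t,x)\|_p)<\infty$ for all $p<\infty$.
\end{Definition}

No uniqueness is assumed. We write $g=\sigma(u)$. The Burkholder inequality and
\eqref{kernel} give the classical estimates (see \cite[Chapter 3]{Wa}): for $t_0>0$,
$s,t\in[t_0/2,T]$ and $p<\infty$,
\begin{equation}\label{holder}
\begin{aligned}
\|u(t,x)-u(s,y)\|_p&\le C\big(|t-s|^{1/4}+|x-y|^{1/2}\big),\\
\|g(t,x)-g(s,y)\|_p&\le C\big(|t-s|^{1/8}+|x-y|^{1/4}\big).
\end{aligned}
\end{equation}
Constants may depend on $p$, $t_0$ and the solution.

\subsection{Sensors}

A \emph{sensor} is a continuous linear functional on $E$. Given sensors
$L=(L_1,\dots,L_m)$, the output is $Y_t=Lu_t$. A Borel map $\Psi$ on
$(0,T]\times C([0,T];\R^m)$ is \emph{instantaneous} if $\Psi(t,y)=\Psi(t,\tilde y)$
whenever $y=\tilde y$ on some interval $(t-\delta,t]$.

\begin{Definition}
A map $F$ on $E_I$ is \emph{readable} if there is an instantaneous $\Psi_F$ such that,
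for every solution, almost surely
\[
F(u_t)=\Psi_F(t,Y)\qquad\text{for all }t\in(0,T].
\]
The sensors are \emph{complete} if the identity map of $E_I$ is readable.
\end{Definition}

We shall use the Lusin--Souslin theorem \cite[Section 15.A]{Ke}: an injective Borel map
between standard Borel spaces has a Borel image and a Borel inverse on that image.

\section{Local functionals and Dirichlet processes}\label{s:calc}

A \emph{local functional} is a map $F(v)=\int_\D f(x,v(x))\,\mu(\mathrm dx)$, where $f$
is a finite sum of products $\chi(x)\zeta(z)$ with $\zeta\in C^\infty(\R)$. In case
(W), $\mu$ is Lebesgue measure and $\chi\in C^1(\D)$. In case (C), $\mu$ is any finite
measure and $\chi\in C(\D)$. For two local functionals and $v\in E_I$ put
\[
\Gamma(F,\tilde F)(v)=
\begin{cases}
\displaystyle\int(\sigma^2f_z\tilde f_z)(x,v(x))\ud x&\text{in case (W)},\\[8pt]
\displaystyle\iint(\sigma f_z)(x,v(x))\,c(x,y)\,(\sigma\tilde f_z)(y,v(y))\,
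\mu(\mathrm dx)\tilde\mu(\mathrm dy)&\text{in case (C)}.
\end{cases}
\]
For real functions $y,\tilde y$ on $(0,T]$, let $Q_n(y,\tilde y;s,t)$ be the sum of the
products of their increments over the intervals $[i2^{-n},(i+1)2^{-n}]$ contained in
$[s,t]$.

\begin{Theorem}\label{th:cov}
Let $u$ be a solution and let $F,\tilde F$ be local functionals. Almost surely, for all
$0<s<t\le T$,
\[
\lim_{n\to\infty}Q_n\big(F(u),\tilde F(u);s,t\big)=\int_s^t\Gamma(F,\tilde F)(u_r)\ud r .
\]
\end{Theorem}

In case (W) the It\^o correction of $F(u)$ is infinite, and it has to cancel against the
square of $\partial_xu$. For additive noise this cancellation appears in \cite{Za}. The
next lemma quantifies it for multiplicative noise by freezing the coefficient, a device
used in \cite{PT,FKM}.

Put $u^\delta_t=P_\delta u_t$. By \eqref{kernel}, \eqref{holder} and
$\int\partial_xG_\delta(x,y)\ud y=0$, we have for $t\ge t_0/2$
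\begin{equation}\label{smooth}
\begin{gathered}
\|u^\delta(t,x)-u(t,x)\|_p\le C\delta^{1/4},\qquad
\|\partial_xu^\delta(t,x)\|_p\le C\delta^{-1/4},\\
\|u^\delta(t,x)-u^\delta(t,y)\|_p\le C|x-y|^{1/2}.
\end{gathered}
\end{equation}
The third bound follows from the second if $|x-y|\le\delta^{1/2}$, and from the first
and \eqref{holder} otherwise.

\begin{Lemma}\label{lm:cancel}
In case (W), let
\[
R^\delta(t,x)=\int G_\delta(x,y)^2g(t,y)^2\ud y-\big(\partial_xu^\delta(t,x)\big)^2 .
\]
Let $\psi$ be a random field with $|\psi|\le C$ and
$\|\psi(x)-\psi(y)\|_4\le C|x-y|^{1/2}$. Then, for small $\delta$ and uniformly in
$t\in[t_0,T]$,
\[
\Big\|\int_0^1\psi(x)R^\delta(t,x)\ud x\Big\|_2\le C\delta^{-5/12}.
\]
\end{Lemma}

\begin{proof}
Let $h=1/\lceil\delta^{-1/3}\rceil$ and $s=t-h^2$. For small $\delta$ we have
$\delta\le h^2\le t_0/2$. Divide $[0,1]$ into $1/h$ intervals $J$ of length $h$, choose
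$x_J\in J$, and put $g_J=g(s,x_J)$. The field
\[
Z(x)=\int_s^t\!\!\int\partial_xG_{\delta+t-r}(x,y)\,W(\mathrm dr,\mathrm dy)
\]
is Gaussian and independent of $\mathscr F_s$, and $\|Z(x)\|_p\le C\delta^{-1/4}$.

\emph{Step 1: freezing.} Restart the equation at time $s$. For $x\in J$,
\begin{align*}
\partial_xu^\delta(t,x)-g_JZ(x)={}&\partial_xP_{\delta+h^2}u_s(x)
+\int_s^t\partial_xP_{\delta+t-r}b_r(x)\ud r\\
&+\int_s^t\!\!\int\partial_xG_{\delta+t-r}(x,y)\big(g(r,y)-g_J\big)W(\mathrm dr,\mathrm dy).
\end{align*}
In $L^4(\Omega)$ the first term is $O(h^{-1/2})$ and the second is $O(h)$. Since
$\|g(r,y)-g_J\|_4^2\le C(h^{1/2}+|x-y|^{1/2})$, the squared norm of the third is at most
\[
C\int_0^{h^2}(\delta+r)^{-3/2}\big(h^{1/2}+(\delta+r)^{1/4}\big)\ud r\le Ch^{1/2}\delta^{-1/2}.
\]
Thus all three terms are $O(\delta^{-1/6})$, and
$\|(\partial_xu^\delta)^2-g_J^2Z^2\|_2\le C\delta^{-1/6-1/4}=C\delta^{-5/12}$. By
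\eqref{holder} and \eqref{smooth} we also have
\begin{gather*}
\Big\|\int G_\delta(x,y)^2g(t,y)^2\ud y-g_J^2G_{2\delta}(x,x)\Big\|_2
\le Ch^{1/4}\delta^{-1/2}\le C\delta^{-5/12},\\
\big\|(\psi(x)-\psi(x_J))R^\delta(t,x)\big\|_2\le Ch^{1/2}\delta^{-1/2}\le C\delta^{-1/3}.
\end{gather*}
As $\psi$ is bounded and $g_J$ is independent of $Z$, it remains to show that
\begin{equation}\label{gauss}
\sum_J\Big\|\int_J\big(G_{2\delta}(x,x)-Z(x)^2\big)\ud x\Big\|_2\le C\delta^{-5/12}.
\end{equation}

\emph{Step 2: the Gaussian term.} Let $G^0$ be the Dirichlet heat kernel, so that
$0\le G^0\le G$. The cosine expansion of $G$ gives
\[
K(x,y):=\EE Z(x)Z(y)=\int_\delta^{\delta+h^2}\partial_x\partial_yG_{2r}(x,y)\ud r
=G^0_{2\delta}(x,y)-G^0_{2\delta+2h^2}(x,y).
\]
The traces of $G_{2\delta}$ and $G^0_{2\delta}$ differ by $1$. Hence
$\int|G_{2\delta}(x,x)-K(x,x)|\ud x\le1+C/h\le C\delta^{-1/3}$. Moreover
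\[
\operatorname{Var}\int_JZ^2\ud x=2\iint_{J\times J}K^2\le Ch\delta^{-1/2}.
\]
The sum of the standard deviations over $J$ is at most
$Ch^{-1/2}\delta^{-1/4}\le C\delta^{-5/12}$. This proves \eqref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cov}]
\emph{Step 1: reduction.} Almost every path of $u$ is bounded, so we may assume that $f$
and $\tilde f$ have compact support in $z$. Define the martingale
\[
M_t=\int_0^t\!\!\int f_z(x,u)\,g\;W(\mathrm dr,\mathrm dx)\quad\text{in case (W)},\qquad
M_t=\int_0^t\Big\langle\int f_z(x,u)\,g\,\mathbf k\ud\mu,\ud\mathbb W_r\Big\rangle\quad\text{in case (C)}.
\]
Its bracket is $\int_0^t\Gamma(F,F)(u_r)\ud r$. Let $A=F(u)-M$. We shall find $\kappa>0$
such that, for every $t_0>0$,
\begin{equation}\label{rem}
\|A_{t+\varepsilon}-A_t\|_2\le C\varepsilon^{1/2+\kappa},\qquad t_0\le t<t+\varepsilon\le T .
\end{equation}
Given \eqref{rem}, $\EE Q_n(A,A;t_0,T)\le C2^{-2\kappa n}$, so $Q_n(A,A;t_0,T)\to0$ almost
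surely. By orthogonality of martingale differences,
$Q_n(M,M;s,t)-\langle M\rangle_t+\langle M\rangle_s$ has second moment $O(2^{-n})$.
Therefore $Q_n(F(u),F(u);s,t)$ converges almost surely to the stated limit for rational
$s,t$ and for $t=T$. Monotonicity in the interval extends this to all $s,t$. The same
argument applies to $F(u)\pm\tilde F(u)$, and polarization concludes. It suffices to prove
\eqref{rem} for small $\varepsilon$.

\emph{Step 2: case (W).} For fixed $x$, $u^\delta(\cdot,x)$ is a semimartingale with
\[
\mathrm du^\delta=\big(\tfrac12\partial_x^2u^\delta+P_\delta b\big)\ud t
+\int G_\delta(x,y)g(t,y)\,W(\mathrm dt,\mathrm dy).
\]
Apply It\^o's formula, integrate in $x$, and integrate by parts using
$\partial_xu^\delta=0$ at $x=0,1$. This gives
$\mathrm dF(u^\delta_t)=\mathrm dM^\delta_t+N^\delta_t\ud t$, where
\begin{align*}
M_t^\delta&=\int_0^t\!\!\int P_\delta\big[f_z(\cdot,u_r^\delta)\big](y)\,g(r,y)\,W(\mathrm dr,\mathrm dy),\\
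N^\delta&=\int_0^1\Big(f_z(x,u^\delta)P_\delta b-\tfrac12f_{xz}(x,u^\delta)\partial_xu^\delta
+\tfrac12f_{zz}(x,u^\delta)R^\delta\Big)\ud x .
\end{align*}
Lemma \ref{lm:cancel} and \eqref{smooth} give $\|N_t^\delta\|_2\le C\delta^{-5/12}$ on
$[t_0,T]$. By \eqref{smooth}, the increment of $M^\delta-M$ over $[t,t+\varepsilon]$ has
norm at most $C\varepsilon^{1/2}\delta^{1/4}$. Finally
\[
F(u_t^\delta)-F(u_t)=-\frac12\int_0^\delta\!\!\int_0^1
\Big(f_{xz}(x,u_t^r)\,\partial_xu_t^r+f_{zz}(x,u_t^r)\,(\partial_xu_t^r)^2\Big)\ud x\ud r
\]
has norm at most $C\delta^{1/2}$. Hence
\[
\|A_{t+\varepsilon}-A_t\|_2\le C\big(\delta^{1/2}+\varepsilon^{1/2}\delta^{1/4}+\varepsilon\delta^{-5/12}\big).
\]
The choice $\delta=\varepsilon^{12/11}$ bounds this by $C\varepsilon^{6/11}$.

\emph{Step 3: case (C).} Put $H_r(x)=g(r,x)\mathbf k(x)$. For $r\ge t_0/2$ this field is
$\gamma$-H\"older in $x$ with values in $L^p(\Omega;U)$. Using \eqref{kernel} and
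$\int\partial_\rho G_\rho(x,y)\ud y=0$ we get, for $\rho\ge0$,
\[
\|(P_{\rho+\varepsilon}-P_\rho)H_r(x)\|_p\le C\min(\varepsilon^{\gamma/2},\varepsilon\rho^{\gamma/2-1}),
\qquad
\|(P_{\rho+\varepsilon}-P_\rho)b_r(x)\|_p\le C\min(1,\varepsilon/\rho).
\]
Restart the equation at $t_0/2$. The initial, drift and stochastic terms contribute to
$\|(P_\varepsilon-1)u_t(x)\|_p$ at most $C\varepsilon$, $C\varepsilon(1+|\log\varepsilon|)$
and $C\varepsilon^{(1+\gamma)/2}$ respectively. Now restart at $t$ and use the first bound
with $\rho=0$. Uniformly in $x$,
\[
\Big\|u(t+\varepsilon,x)-u(t,x)-\int_t^{t+\varepsilon}\langle H_r(x),\ud\mathbb W_r\rangle\Big\|_p
\le C\varepsilon^{(1+\gamma)/2}.
\]
In particular the time increments of $u$ are $O(\varepsilon^{1/2})$ in every $L^p$. Expand
$f(x,u(t+\varepsilon,x))$ to first order at $u(t,x)$. The Taylor remainder is
$O(\varepsilon)$ in $L^2$. So is the error made by replacing $f_z(x,u(t,x))$ with
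$f_z(x,u(r,x))$ in the stochastic integral. Integration against $\mu$ gives \eqref{rem}
with $\kappa=\gamma/2$.
\end{proof}

\begin{Corollary}\label{cor:read}
\begin{itemize}
\item[(i)] If $F,\tilde F$ are readable local functionals, then $\Gamma(F,\tilde F)$ is readable.
\item[(ii)] If countably many continuous readable functionals separate the points of $E_I$,
then the sensors are complete.
\end{itemize}
\end{Corollary}

\begin{proof}
For (i) put
\[
\Psi(t,y)=\limsup_{k\to\infty}\ k\limsup_{n\to\infty}
Q_n\big(\Psi_F(\cdot,y),\Psi_{\tilde F}(\cdot,y);\,t-1/k,\,t\big),
\]
with infinite values replaced by $0$. This map is Borel and instantaneous. It reads
$\Gamma(F,\tilde F)$ by Theorem \ref{th:cov} and the continuity of
$r\mapsto\Gamma(F,\tilde F)(u_r)$. For (ii), the functionals define a readable continuous
injection $E_I\to\R^{\mathbb N}$. Compose it with a Borel left inverse.
\end{proof}

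\section{The case of space-time white noise}\label{s:white}

In this section the noise is of type (W).

\begin{Definition}
A positive function $\varphi\in C^1([0,1])$ is \emph{rigid} if Borel sets
$B,B'\subset[0,1]$ coincide up to a null set whenever $1_B\ud x$ and $1_{B'}\ud x$ have
the same image under $\varphi$.
\end{Definition}

\begin{Example}
Every positive, strictly monotone $C^1$ function is rigid. Rigid functions are also dense
among positive $C^1$ functions. Indeed, let $\varphi$ be a positive non-constant
polynomial, and let $\tau_r$ be the inverse of $x\mapsto(e^{rx}-1)/(e^r-1)$. By the change
of variables formula, $\varphi\circ\tau_r$ is rigid if for almost every level $y$ there is
no non-trivial relation
\[
\sum_{x\in\varphi^{-1}(y)}\theta_x\,e^{rx}/|\varphi'(x)|=0,\qquad\theta_x\in\{0,1,-1\}.
\]
For each regular level such a relation holds for only finitely many $r$. By Fubini's
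theorem $\varphi\circ\tau_r$ is rigid for almost every $r$, and it tends to $\varphi$ as
$r\to0$.
\end{Example}

\begin{Theorem}\label{th:white}
Assume that $\sigma^2=a$ on $I$, where $a$ is real analytic on $\R$ with polynomial growth.
\begin{itemize}
\item[(i)] If $a$ is not of the form $c_0(z-z_0)^n$, $n\ge0$, then for every rigid
$\varphi$ the single sensor $v\mapsto\int\varphi v\ud x$ is complete.
\item[(ii)] Let $a=c_0(z-z_0)^n$ with $c_0\neq0$ and $n\ge1$, and let $\varphi\in C^1$ be
positive and strictly monotone. Then the two sensors $\int\varphi v\ud x$ and
$\int v\ud x$ are complete. If $n=1$, the first one alone is complete.
\end{itemize}
\end{Theorem}

At the level of integrands, $\Gamma$ is the commutative, non-associative product
\[
f\circ\tilde f=a(z)\,f_z\tilde f_z .
\]
Let $\mathcal A$ be the smallest vector space that contains $f_0=\varphi(x)z$ and is
closed under $\circ$. By Corollary \ref{cor:read}, the sensor $\int\varphi v\ud x$ makes
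$\int f(x,v(x))\ud x$ readable for each $f\in\mathcal A$. Pointwise multiplication is not
among the available operations, so the Stone--Weierstrass theorem does not apply directly.
The following proposition is the main step. Put
\[
w=\varphi(x)^2a(z),\qquad j_k=\varphi(x)^k\,a(z)^{k-1}a^{(k)}(z)\quad(k\ge1).
\]

\begin{Proposition}\label{pr:alg}
For every $a\in C^\infty(\R)$,
\[
\mathcal A=\R f_0+\{\,w\,P(j_1,j_2,\dots):\ P\text{ a polynomial}\,\}.
\]
\end{Proposition}

\begin{proof}
\emph{Step 1.} Let $\mathcal R=\R[X_1,X_2,\dots]$, graded by $\deg X_k=k$, with homogeneous
components $\mathcal R_n$. Define a derivation $D$ and a linear map $S$ on $\mathcal R$ by
\[
DX_k=X_{k+1}+(k-1)X_1X_k,\qquad SP=DP+X_1P .
\]
Both raise the degree by one, and $S(PQ)=(DP)Q+P\,SQ$. Direct differentiation gives
\[
\varphi a\,\partial_zw=wj_1,\qquad\varphi a\,\partial_zj_k=j_{k+1}+(k-1)j_1j_k .
\]
Since $\partial_zw=\varphi j_1$ and $w\,\partial_z=\varphi\cdot\varphi a\,\partial_z$, we
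obtain $\partial_z(wP(j))=\varphi\,(SP)(j)$. Hence
\[
f_0\circ f_0=w,\qquad f_0\circ(wP(j))=w\,(SP)(j),\qquad
(wP(j))\circ(wQ(j))=w\,(SP\cdot SQ)(j).
\]
Let $\mathcal P$ be the smallest subspace of $\mathcal R$ that contains $1$ and is closed
under $P\mapsto SP$ and $(P,Q)\mapsto SP\cdot SQ$. It suffices to prove
$\mathcal P=\mathcal R$.

\emph{Step 2.} Consider the space of multipliers
\[
\mathcal M=\{M\in\mathcal R:\ M\,SP\in\mathcal P\text{ for all }P\in\mathcal P\}.
\]
It contains $1$ and $S\mathcal P$. The identity
\[
M\,S(N\,SP)-N\,S(M\,SP)=(M\,DN-N\,DM)\,SP
\]
shows that $M\,DN-N\,DM\in\mathcal M$ for $M,N\in\mathcal M$. Taking $M=1$ gives
$D\mathcal M\subset\mathcal M$.

\emph{Step 3.} We prove $\mathcal R_n\subset\mathcal P\cap\mathcal M$ by induction. This is
clear for $n=0$. Let $n\ge1$ and assume it in all lower degrees.

For $Q\in\mathcal R_{n-1}$ we have $X_1Q=Q\,S1\in\mathcal P$ and
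$X_1Q=SQ-DQ\in\mathcal M$. Thus $X_1\mathcal R_{n-1}\subset\mathcal P\cap\mathcal M$.

Every other monomial of degree $n$ is $MX_k$ with $2\le k\le n$ and
$M\in\mathcal R_{n-k}$. Put $N=X_{k-1}$. Then $M$, $N$ and $MN$ have degree less than $n$,
so
\[
M\,SN\in\mathcal P,\qquad 2M\,DN=D(MN)+(M\,DN-N\,DM)\in\mathcal M .
\]
Both $M\,SN$ and $M\,DN$ equal $MX_k$ modulo $X_1\mathcal R_{n-1}$. Hence
$MX_k\in\mathcal P\cap\mathcal M$.
\end{proof}

Let $\mathbf j(\lambda,z)=\big(\lambda^ka(z)^{k-1}a^{(k)}(z)\big)_{k\ge1}$, and let $\Pi$ be
the group of periods of $a$. If $a$ is not constant, $\Pi$ is trivial or infinite cyclic.

\begin{Lemma}\label{lm:jets}
Let $a$ be as in Theorem \ref{th:white}(i). Suppose that $\lambda,\lambda',a(z),a(z')$ are
positive. Then $\mathbf j(\lambda,z)=\mathbf j(\lambda',z')$ if and only if
$\lambda=\lambda'$ and $z-z'\in\Pi$.
\end{Lemma}

\begin{proof}
Sufficiency is clear. The entries of $\mathbf j(\lambda,z)$ are the derivatives at $s=0$ of
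\[
s\longmapsto a\big(z+s\lambda a(z)\big)/a(z).
\]
If the two sequences agree, analyticity gives, for all $y\in\R$,
\[
a\big(z'+\alpha(y-z)\big)=\beta\,a(y),\qquad
\text{where }\beta=\frac{a(z')}{a(z)}>0,\quad\alpha=\frac{\beta\lambda'}{\lambda}>0 .
\]
Suppose $\alpha\ne1$. The affine map on the left then has a fixed point $z_0$, and the
Taylor coefficients $a_n$ of $a$ at $z_0$ satisfy $a_n(\alpha^n-\beta)=0$. At most one of
them is non-zero, contrary to the assumption. So $\alpha=1$, and
$a(z+n(z'-z))=\beta^na(z)$ for all $n\in\mathbb Z$. Polynomial growth forces $\beta=1$.
Thus $\lambda=\lambda'$ and $z'-z\in\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:white}]
(i) The space $\mathcal A$ is spanned by countably many integrands. By Corollary
\ref{cor:read} it is enough to show that $v=\tilde v$ whenever $v,\tilde v\in E_I$ satisfy
$\int f(x,v)\ud x=\int f(x,\tilde v)\ud x$ for all $f\in\mathcal A$.

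Let $\nu_v$ be the image of the non-negative measure $\varphi^2a(v)\ud x$ under
$x\mapsto\mathbf j(\varphi(x),v(x))$. The measures $\nu_v$ and $\nu_{\tilde v}$ are carried
by a product of compact intervals. By Proposition \ref{pr:alg} they have the same moments,
so they are equal.

Put $O=\{a>0\}/\Pi$. By Lemma \ref{lm:jets}, $\mathbf j$ induces a continuous injection of
$(0,\infty)\times O$, which is a Borel isomorphism onto its image. Apply its inverse and
divide by the density $\lambda^2a(z)$. We find that the image of $1_{\{a(v)>0\}}\ud x$ under
$(\varphi,\,v\bmod\Pi)$ equals the corresponding image for $\tilde v$.

By rigidity, for each Borel set $B\subset O$ the sets $\{v\bmod\Pi\in B\}$ and
$\{\tilde v\bmod\Pi\in B\}$ coincide almost everywhere. Let $B$ run through a countable base
of $O$, and let $\mathcal Z$ be the discrete zero set of $a$. For almost every $x$,
\[
v(x)-\tilde v(x)\in\Pi\qquad\text{or}\qquad(v(x),\tilde v(x))\in\mathcal Z\times\mathcal Z .
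\]
This is a closed condition, so it holds for every $x$. The continuous function
$v-\tilde v$ therefore has a countable range and is constant. Since
$\int\varphi(v-\tilde v)\ud x=0$ and $\varphi>0$, it vanishes.

(ii) Subtracting a known constant, we may assume $z_0=0$. For functions $\psi,\chi$ of $x$,
\[
(\psi z)\circ(\chi z^l)=c_0\,l\,\psi\chi\,z^{l+n-1}.
\]
If $n=1$, the first sensor makes $\int\varphi^kv\ud x$ readable for all $k\ge1$. These
numbers determine $v$, because $\varphi$ is positive and injective.

If $n\ge2$, the two sensors make $\int\varphi^iv^{1+k(n-1)}\ud x$ readable for
$0\le i\le k$. These are the moments of the image of the signed measure $v\ud x$ under
$(v^{n-1},\varphi v^{n-1})$. On $\{v\neq0\}$, $\varphi$ is the ratio of the two coordinates.
So they determine the image of $v\ud x$ under $\varphi$, and hence $v$.
\end{proof}

\begin{Corollary}
In the setting of Theorem \ref{th:white}(i), assume that $\sigma$ has no zero and that $b$
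is progressively measurable for the filtration of $u$. Then $W$ is adapted to the completed
filtration of the real process $Y$. If moreover $u$ is a strong solution with deterministic
initial condition, $Y$ generates exactly the filtration of the space-time white noise.
\end{Corollary}

\begin{proof}
For $t>0$ the output on $[0,t]$ determines $u$ on $[0,t]$, the value $u_0$ being obtained by
continuity. The weak form of \eqref{spde} then gives the martingale measure
$\sigma(u)W(\mathrm dr,\mathrm dx)$. Integrating $1/\sigma(u)$ against it gives $W$.
\end{proof}

\begin{Remark}
Proposition \ref{pr:alg} does not use analyticity. The proof of (i) therefore applies to any
$a\in C^\infty(\R)$ which is positive on $I$ and for which $\mathbf j$ is injective on
$(0,\infty)\times I$. For example, it suffices that $a'>0$ on $I$ and that
$aa''/(a')^2=j_2/j_1^2$ is strictly monotone there.
\end{Remark}

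\section{The cases of coloured noise and additive noise}\label{s:col}

\subsection{Coloured noise in any dimension}

For noise of type (C) the form $\Gamma$ is not local in $x$, and Proposition \ref{pr:alg}
is not available. A few point sensors replace it.

\begin{Hypothesis}\label{hyp:pts}
The points $x_1,\dots,x_N\in\D$ and the functions $e_i=c(x_i,\cdot)$ are such that $e_1>0$
and $x\mapsto e(x)/e_1(x)$ is injective on $\D$, where $e=(e_1,\dots,e_N)$.
\end{Hypothesis}

\begin{Example}\label{ex:iso}
Let $c(x,y)$ be a positive, strictly decreasing function of $|x-y|$, such as an exponential,
Mat\'ern or Gaussian covariance. Then the $2^d$ corners of $\D$ satisfy Hypothesis
\ref{hyp:pts}. Indeed, for $x\ne y$ the affine function $p\mapsto|p-x|^2-|p-y|^2$ takes both
signs on $\D$, hence on the corners. So $e_i(x)/e_i(y)$ is larger than $1$ for one corner and
smaller than $1$ for another. For the Gaussian covariance the functions $\log(e_i/e_1)$ are
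affine, and $d+1$ affinely independent points suffice.
\end{Example}

\begin{Theorem}\label{th:col}
Assume (C) and Hypothesis \ref{hyp:pts}. Suppose that either
\begin{itemize}
\item[(a)] $I=\R$ and $\sigma$ is analytic, bounded, positive and non-constant, or
\item[(b)] $I=(0,\infty)$ and $\sigma(z)=z$.
\end{itemize}
Then the sensors $L_iv=v(x_i)$, $1\le i\le N$, and $L_{N+1}v=\int_\D v\ud x$ are complete.
\end{Theorem}

\begin{proof}
\emph{Step 1.} Put $\sigma_0(z)=z$ and $\sigma_{n+1}=\sigma\sigma_n'$. For a multi-index
$\nu\in\mathbb N^N$ let
\[
F_\nu(v)=\int_\D e(x)^\nu\,\sigma_{|\nu|}(v(x))\ud x .
\]
Then $F_0=L_{N+1}$ and $\Gamma(L_i,F_\nu)(v)=\sigma(L_iv)\,F_{\nu+1_i}(v)$, where $1_i$ is
the $i$-th unit multi-index. Since $\sigma(L_iv)$ is readable and non-zero, Corollary
\ref{cor:read} shows by induction that every $F_\nu$ is readable. It remains to prove
$v=\tilde v$ when $F_\nu(v)=F_\nu(\tilde v)$ for all $\nu$.

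In case (b), $F_\nu(v)=\int e^\nu v\ud x$. The map $e$ is injective, so the
Stone--Weierstrass theorem concludes. From now on assume (a).

\emph{Step 2.} Let $\Phi_r$ be the flow of $\dot z=\sigma(z)$. It is jointly analytic on
$\R^2$, and $\partial_r^n\Phi_r(z)=\sigma_n(\Phi_r(z))$. The function
$s\mapsto\int\Phi_{s\cdot e(x)}(v(x))\ud x$ is analytic on $\R^N$, and its derivatives at $0$
are the $F_\nu(v)$. Hence $h(x,r)=\Phi_r(v(x))-\Phi_r(\tilde v(x))$ satisfies
\begin{equation}\label{ridge}
\int_\D h\big(x,s\cdot e(x)\big)\ud x=0\qquad\text{for all }s\in\R^N .
\end{equation}
Also $h$ is continuous and $|h(x,r)|\le C(1+|r|)$.

\emph{Step 3.} We use the Fourier slice argument of tomography. Let $\vartheta$ be a Schwartz
function on $\R$ with $\hat\vartheta\in C_c^\infty(\R\setminus\{0\})$, and let
$\chi\in C_c^\infty(\R^N)$. Define a Schwartz function $\rho$ on $\R^N$ by
$\hat\rho(\xi)=\hat\vartheta(\xi_1)\chi(\xi/\xi_1)$. The image of $\rho(s)\ud s$ under
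$s\mapsto s\cdot e(x)$ has Fourier transform
\[
\omega\longmapsto\hat\rho(\omega e(x))=\hat\vartheta(\omega e_1(x))\,\chi\big(e(x)/e_1(x)\big).
\]
Integrating \eqref{ridge} against $\rho$ therefore gives
\[
\int_\D\chi\big(e(x)/e_1(x)\big)\Big[\int_\R h\big(x,e_1(x)r\big)\vartheta(r)\ud r\Big]\ud x=0 .
\]
The functions $\chi(e/e_1)$ are dense in $C(\D)$, so the bracket vanishes for every $x$ and
$\vartheta$. Thus the Fourier transform of $h(x,\cdot)$ is supported at $0$, and $h(x,\cdot)$
is a polynomial of degree at most one. The flow preserves order, so $h(x,\cdot)$ does not
change sign. It is therefore constant, equal to $\beta(x):=v(x)-\tilde v(x)$.

Differentiating in $r$ gives $\sigma(z+\beta(x))=\sigma(z)$ on the orbit of $\tilde v(x)$,
and so on $\R$ by analyticity. The periods of $\sigma$ form a discrete group, so the
continuous function $\beta$ is constant. Its integral is $F_0(v)-F_0(\tilde v)=0$.
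\end{proof}

\subsection{Additive noise}

\begin{Theorem}\label{th:add}
Let $\sigma$ be a non-zero constant, $b=0$ and $u_0=0$. Let $L_1,\dots,L_m$ be any sensors,
and assume that the noise has rank greater than $m$. There are $x_0\in\D$ and an open
interval of times $t$ for which $u(t,x_0)$ is not almost surely equal to any Borel function
of $(Y_s)_{s\le T}$.
\end{Theorem}

\begin{proof}
Choose linearly independent $q_0,\dots,q_m\in E$, of the form $c(y,\cdot)$ in case (C). Put
$K_{il}(t)=L_iP_tq_l$. Consider the commutative ring $\R\delta_0\oplus C([0,T])$, with
convolution on $[0,T]$ as product. Over a non-zero commutative ring, $m$ homogeneous linear
equations in $m+1$ unknowns have a non-zero solution \cite{Mc}. So $\sum_lK_{il}*h_l=0$ for
all $i$, for some $(h_l)\ne0$. Convolution with the constant function $1$ is injective, so we
may take the $h_l$ continuous.

Let $v_t=\sum_l\int_0^th_l(r)P_{t-r}q_l\ud r$. Then $Lv=0$, while $v\ne0$ because its forcing
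term is non-zero. By the Cameron--Martin theorem, $u$ and $u+v$ have equivalent laws. They
have the same output. If $u(t,x_0)=\Psi(Y)$ almost surely, then also
$u(t,x_0)+v(t,x_0)=\Psi(Y)$ almost surely, so $v(t,x_0)=0$. As $v$ is continuous and
non-zero, the claim follows.
\end{proof}

\section{The optimal control problem}\label{s:control}

\subsection{The setting of the problem}

\begin{Hypothesis}\label{hyp:control}
$I=\R$, $\sigma$ is Lipschitz, $u_0\in E$ is deterministic and $\Lambda$ is a Polish space.
The function $B:[0,T]\times\D\times\R\times\Lambda\to\R$ is continuous. It is Lipschitz and
of linear growth in its third variable, uniformly in the others. The costs
$\ell:[0,T]\times E\times\Lambda\to\R$ and $\ell_T:E\to\R$ are continuous, with polynomial
growth on $E$, uniformly in the other variables.
\end{Hypothesis}

A control is a predictable $\Lambda$-valued process $\alpha$. Its trajectory is the solution
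of \eqref{spde} with $b(t,x)=B(t,x,u(t,x),\alpha_t)$. The cost and the full-information value
are
\[
J(\alpha)=\EE\Big[\int_0^T\ell(t,u_t,\alpha_t)\ud t+\ell_T(u_T)\Big],\qquad
V=\inf_\alpha J(\alpha).
\]
We use the following standard consequences of Picard iteration, Gronwall's lemma and
Kolmogorov's criterion \cite{Wa,DZ}.
\begin{itemize}
\item[(S1)] Each control has a unique trajectory. The moments of $\sup_t|u_t|_E$ are bounded
uniformly in $\alpha$, and the laws of the trajectories are tight in $C([0,T];E)$.
\item[(S2)] If controls converge in measure on $[0,T]\times\Omega$, their trajectories
converge in probability in $C([0,T];E)$, and so their costs converge.
\item[(S3)] On an event of $\mathscr F_s$ where $\alpha=\lambda$ on $(s,t]$, the trajectory
on $[s,t]$ coincides with the one started from $u_s$ with constant control $\lambda$. The
latter is a measurable function of $u_s$ and of the increments of $W$ on $[s,t]$.
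\end{itemize}

A \emph{sampled policy} consists of times $0=t_0<\dots<t_n=T$ and Borel maps
$\pi_k:(\R^m)^{k+1}\to\Lambda$ with finite range. Given measurement errors $\xi_k$, assumed
only to be $\mathscr F_{t_k}$-measurable, it applies on $(t_k,t_{k+1}]$ the control
\[
\pi_k(Y_{t_0}+\xi_0,\dots,Y_{t_k}+\xi_k).
\]
The closed loop equation is solved uniquely, one interval after another.

In the classical partially observed problem one sees
\[
Z_t=\int_0^tY_r\ud r+\rho\,\beta_t ,
\]
where $\rho>0$ and $\beta$ is an $m$-dimensional $(\mathscr F_t)$-Brownian motion independent
of $W$. Let $V_\rho$ be the infimum of $J$ over the controls adapted to their own observation
$Z$. Clearly $V_\rho\ge V$.

\subsection{Output feedback theorem}

\begin{Theorem}\label{th:control}
Assume Hypothesis \ref{hyp:control}. Let the sensors be complete, with $u_t=\Psi(t,Y)$.
\begin{itemize}
\item[(i)] For every Borel map $\phi:[0,T]\times E\to\Lambda$, the closed loop equations with
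the state feedback $\phi(t,u_t)$ and with the output feedback $\phi(t,\Psi(t,Y))$ have the
same solutions. In particular, every optimal state feedback gives an optimal output feedback.
\item[(ii)] For every $\varepsilon>0$ there are a sampled policy and $\eta>0$ such that the
cost is at most $V+\varepsilon$ whenever $\mathbb P(\max_k|\xi_k|>\eta)\le\eta$.
\item[(iii)] $V_\rho\to V$ as $\rho\to0$.
\end{itemize}
\end{Theorem}

\begin{proof}
A solution of either closed loop equation is a solution in the sense of Definition
\ref{def:sol}. Since $\Psi$ does not depend on the drift, it satisfies $u_t=\Psi(t,Y)$. This
proves (i).

\emph{Step 1: a nearly optimal Markov policy.} The predictable $\sigma$-field is generated by
rectangles, so step controls with finitely many values are dense for convergence in measure.
By (S2), one of them has cost at most $V+\varepsilon/2$. Let $0=s_0<\dots<s_N=T$ be its grid
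and $\Lambda_0$ its finite range. Put $w_N=\ell_T$ and
\[
w_i(v)=\min_{\lambda\in\Lambda_0}\EE\Big[\int_{s_i}^{s_{i+1}}\ell(t,u_t^{v,\lambda},\lambda)\ud t
+w_{i+1}\big(u^{v,\lambda}_{s_{i+1}}\big)\Big],
\]
where $u^{v,\lambda}$ starts from $v$ at time $s_i$ with constant control $\lambda$. Let
$\phi_i(v)$ be a Borel minimizer. By (S3) and backward induction, every $\Lambda_0$-valued
step control on this grid costs at least $w_0(u_0)$. Equality holds for the control
$\alpha^*$ that applies $\phi_i(u^*_{s_i})$ on $(s_i,s_{i+1}]$, where $u^*$ is its
trajectory. So $J(\alpha^*)\le V+\varepsilon/2$. Let $Y^*=Lu^*$.

\emph{Step 2: a stable decision rule.} The first action $\phi_0(u_0)$ is deterministic. For
$1\le i<N$, completeness gives Borel maps $\chi_i:C([0,s_i];\R^m)\to\Lambda_0$ with
\[
\phi_i(u^*_{s_i})=\chi_i\big(Y^*|_{[0,s_i]}\big)\qquad\text{almost surely.}
\]
Fix $\theta>0$. By inner regularity there are compact sets
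$K_{i,\lambda}\subset\chi_i^{-1}(\lambda)$ such that, with probability at least $1-\theta$,
\[
Y^*|_{[0,s_i]}\in\bigcup_{\lambda}K_{i,\lambda}\qquad\text{for all }i .
\]
Choose $\eta\in(0,\theta]$ such that $K_{i,\lambda}$ and $K_{i,\lambda'}$ are at distance
greater than $4\eta$ for all $i$ and $\lambda\neq\lambda'$. Choose a grid $(t_k)$ refining
$(s_i)$ such that, with probability at least $1-\theta$, $Y^*$ is uniformly within $\eta$ of
its polygonal interpolation on $(t_k)$.

The policy starts with $\phi_0(u_0)$. At time $s_i$ it interpolates the readings obtained so
far. It then applies on $(s_i,s_{i+1}]$ an action $\lambda$ for which $K_{i,\lambda}$ is
nearest to the interpolated path, ties being broken in a fixed order.

\emph{Step 3: the cost.} The two events of Step 2 and the event $\{\max_k|\xi_k|\le\eta\}$
hold together with probability at least $1-3\theta$. We claim that on their intersection the
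closed loop trajectory equals $u^*$. This is true up to $s_1$. If it is true up to $s_i$, the
interpolated readings are within $2\eta$ of $Y^*|_{[0,s_i]}$. The policy therefore selects
$\phi_i(u^*_{s_i})$, and by (S3) the trajectories agree up to $s_{i+1}$. This proves the
claim, and the controls agree too. By (S1) and the Cauchy--Schwarz inequality the cost is at
most $J(\alpha^*)+C\sqrt\theta$, with $C$ independent of the policy. A small $\theta$ gives
(ii).

\emph{Step 4.} Fix $\varepsilon$ and the policy of (ii). For $\rho<t_1$, run it with the
readings $Lu_0$ at time $0$ and $(Z_{t_k}-Z_{t_k-\rho})/\rho$ at the times $t_k$, $k\ge1$.
The resulting control is adapted to $Z$, and
\[
\xi_k=\frac1\rho\int_{t_k-\rho}^{t_k}(Y_r-Y_{t_k})\ud r+\beta_{t_k}-\beta_{t_k-\rho}.
\]
By the tightness in (S1), these errors tend to $0$ in probability. Hence
$V_\rho\le V+\varepsilon$ for small $\rho$, which proves (iii).
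\end{proof}

\begin{Corollary}
Let $\sigma:\R\to(0,\infty)$ be analytic, bounded and Lipschitz. Let the noise be white with
$d=1$, or of infinite rank and as in Example \ref{ex:iso} with $d$ arbitrary. The following
are equivalent.
\begin{itemize}
\item[(i)] $\sigma$ is not constant.
\item[(ii)] Some finite set of sensors is complete.
\item[(iii)] For some finite set of sensors and every problem satisfying Hypothesis
\ref{hyp:control}, $V$ is the infimum of $J$ over the controls adapted to their own output.
\end{itemize}
For white noise, one sensor suffices in (ii) and (iii).
\end{Corollary}

\begin{proof}
Theorems \ref{th:white} and \ref{th:col} give (i)$\Rightarrow$(ii). Theorem
\ref{th:control}(ii) with zero errors gives (ii)$\Rightarrow$(iii). Suppose that $\sigma$ is
constant, and fix any finite set of sensors. With $x_0$ from Theorem \ref{th:add}, take
$B=0$, $u_0=0$, $\Lambda=[-1,1]$ and
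\[
J(\alpha)=\EE\int_0^T\big(\alpha_t-\tanh u(t,x_0)\big)^2\ud t .
\]
Then $V=0$, while every control adapted to $Y$ costs at least
$\int_0^T\EE\operatorname{Var}(\tanh u(t,x_0)\mid Y)\ud t>0$.
\end{proof}

\begin{Remark}
These results identify the information contained in the output, and they are qualitative. The
observer iterates covariations, so it is very sensitive to measurement errors, and we obtain
no rate in Theorem \ref{th:control}(iii). We do not know whether one sensor suffices for the
parabolic Anderson model with white noise, or for coloured noise.
\end{Remark}

\begin{small}
\begin{thebibliography}{99}
\bibitem{BCQ} F. Bao, Y. Cao, H. Qian. Numerical approximations for partially observed optimal control of stochastic partial differential equations. arXiv:2504.00381.
\bibitem{Be} C. Bellingeri. An It\^o type formula for the additive stochastic heat equation. arXiv:1803.01744.
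\bibitem{Ben} A. Bensoussan. \emph{Stochastic Control of Partially Observable Systems}. Cambridge University Press, 1992.
\bibitem{BdF} G. Bolli, F. de Feo. Optimal control of stochastic Volterra integral equations with completely monotone kernels and stochastic differential equations on Hilbert spaces with unbounded control and diffusion operators. arXiv:2602.17578.
\bibitem{BDHPZ} J. Br\"ocker, G. Del Sarto, M. Hieber, F. Palma, T. Z\"ochling. Continuous data assimilation for semilinear parabolic equations with multiplicative observation noise. arXiv:2605.10322.
\bibitem{Ch} X. Chen. Structure theory for ensemble controllability, observability, and duality. arXiv:1804.10882.
\bibitem{CKX} D. Crisan, M. Kouritzin, J. Xiong. Nonlinear filtering with signal dependent observation noise. \emph{Electron. J. Probab.} 14 (2009).
\bibitem{DJR} G. Da Prato, A. Jentzen, M. R\"ockner. A mild It\^o formula for SPDEs. arXiv:1009.3526.
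\bibitem{DZ} G. Da Prato, J. Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. Cambridge University Press, 2nd ed., 2014.
\bibitem{FGS} G. Fabbri, F. Gozzi, A. \'Swi\c{e}ch. \emph{Stochastic Optimal Control in Infinite Dimension}. Springer, 2017.
\bibitem{FR} G. Fabbri, F. Russo. Infinite dimensional weak Dirichlet processes, stochastic PDEs and optimal control. arXiv preprint, 2012, revised 2014.
\bibitem{FG} S. Federico, F. Gozzi. Verification theorems for stochastic optimal control problems in Hilbert spaces by means of a generalized Dynkin formula. \emph{Ann. Appl. Probab.} 28 (2018).
\bibitem{Fo} H. F\"ollmer. Dirichlet processes. Lecture Notes in Math. 851, Springer, 1981.
\bibitem{FKM} M. Foondun, D. Khoshnevisan, P. Mahboubi. Analysis of the gradient of the solution to a stochastic heat equation via fractional Brownian motion. \emph{Stoch. PDE: Anal. Comp.} 3 (2015).
\bibitem{HK} R. Hermann, A. J. Krener. Nonlinear controllability and observability. \emph{IEEE Trans. Automat. Control} 22 (1977).
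\bibitem{JL} M. Joannides, F. LeGland. Nonlinear filtering with continuous time perfect observations and noninformative quadratic variation. \emph{Proc. 36th IEEE Conf. on Decision and Control}, 1997.
\bibitem{Ke} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{KS} H. Kwakernaak, R. Sivan. The maximally achievable accuracy of linear optimal regulators and linear optimal filters. \emph{IEEE Trans. Automat. Control} 17 (1972).
\bibitem{Mc} N. H. McCoy. \emph{Rings and Ideals}. Carus Mathematical Monographs 8, 1948.
\bibitem{PT} J. Posp\'\i\v sil, R. Tribe. Parameter estimates and exact variations for stochastic heat equations driven by space-time white noise. \emph{Stoch. Anal. Appl.} 25 (2007).
\bibitem{TA} Y. Takeuchi, H. Akashi. Least-squares state estimation of systems with state-dependent observation noise. \emph{Automatica} 21 (1985).
\bibitem{TZ} S. Tang, J. Zhou. Optimal control of unbounded stochastic evolution systems in Hilbert spaces. arXiv:2602.07793.
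\bibitem{Wa} J. B. Walsh. An introduction to stochastic partial differential equations. Lecture Notes in Math. 1180, Springer, 1986.
\bibitem{WKF} P. Wang, R. Katz, E. Fridman. Constructive finite-dimensional boundary control of stochastic 1D parabolic PDEs. \emph{Automatica} 148 (2023).
\bibitem{Za} L. Zambotti. It\^o--Tanaka's formula for stochastic partial differential equations driven by additive space-time white noise. In \emph{Stochastic Partial Differential Equations and Applications VII}, 2006, 337--347.
\bibitem{ZWEA} S. Zeng, S. Waldherr, C. Ebenbauer, F. Allg\"ower. Ensemble observability of linear systems. arXiv:1507.01841.
\end{thebibliography}
\end{small}

\end{document}
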